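\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\G}{\mathbb G}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbf M}
\newcommand{\dd}{\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\cur}[1]{[\![#1]\!]}
\newcommand{\wto}{\rightharpoonup}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{ex}[teo]{Example}

\begin{document}

\title[Intrinsic blow-up of currents]{Intrinsic blow-up of currents and Lipschitz submanifolds in stratified groups}
\author{Claude}
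\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\textsc{Abstract.}}
We extend the blow-up theorem of Magnani and Vittone from $C^{1,1}$ submanifolds to Lipschitz submanifolds and to all Federer--Fleming normal currents, in every stratified group and for every dimension and degree. At almost every point the blow-up exists and is a multiple, possibly zero, of a subgroup. The multiple is the Euclidean density of the current. This yields an area formula for the spherical measure. The boundary need not have finite mass: in step $\iota$, a Dini condition of order $1-1/\iota$ suffices. Finally, we show by examples that this condition is sharp in every nonabelian stratified group.
\end{quote}

\tableofcontents

\section{Introduction}

The subject of this paper is the infinitesimal structure of nonsmooth surfaces in a stratified group $\G$ of step $\iota$. We want to know how little regularity a surface needs in order to have subgroups as intrinsic tangent cones and to satisfy an area formula.

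The smooth theory rests on the notion of degree, due to Gromov \cite[0.6.B]{Gr} and, in algebraic form, to Magnani and Vittone \cite{MV}. Let $\Sigma$ be a $p$-dimensional submanifold with unit tangent $p$-vector $\tau$, and let $d$ be the largest degree attained by $\tau$. Write $\tau^d$ for the part of $\tau$ of degree $d$. Where $\tau^d(x)\neq0$, set
\begin{equation}\label{Pi}
\Pi(x)=\{v: v\wedge\tau^d(x)=0\}.
\end{equation}
Theorems 1.1 and 1.2 of \cite{MV} state that, if $\Sigma$ is of class $C^{1,1}$ and $x$ has degree $d$, then $\Pi(x)$ is a subgroup and, as $r\to0$,
\begin{gather}
\delta_{1/r}(x^{-1}\Sigma)\cap D_R\to\Pi(x)\cap D_R\quad\text{in the Hausdorff distance, for all }R>0,\label{haus}\\
\frac{\vol(\Sigma\cap B_{x,r})}{r^d}\to\frac{\vol(\Pi(x)\cap B_1)}{|\tau^d(x)|}.\label{dens}
\end{gather}
Here $B$ and $D$ are the open and closed balls of a homogeneous distance, and $\vol$ is the $p$-dimensional Riemannian measure; see Section~\ref{prel} for the notation.

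The blow-up was later obtained with $C^1$ regularity for curves \cite{KM}, for transversal submanifolds \cite{MTV}, for horizontal submanifolds and in step two when $\Pi(x)$ is a subgroup \cite{Mag19}, and in the Engel group \cite{CEM}. The size of the set of points of lower degree is a separate question, studied in \cite{Mag10,LDM,MTV}.

All these results require a continuous tangent plane. Yet one of the motivations given in \cite{MV} for the intrinsic measure $|\tau^d|\vol\res\Sigma$ comes from filling problems, where the competitors are Lipschitz chains and currents. Does the blow-up theorem hold for them? Covering the surface with $C^1$ submanifolds does not settle this, because the covering submanifolds may have larger degree. In fact the theorem is false for general rectifiable sets, and the answer depends on the regularity of the boundary.

Let $T=\tau\|T\|$ be a real $p$-current in the sense of Federer and Fleming, with finite mass and compact support. We say that $T$ has \emph{degree at most $d$} if this is true of $\tau$ at $\|T\|$-almost every point. Its \emph{intrinsic measure} and its \emph{rescalings} are
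$$
\mu=|\tau^d|\,\|T\|,\qquad T_{x,r}=(\eta_{x,r})_\#T,\qquad\text{where}\quad\eta_{x,r}(y)=\delta_{1/r}(x^{-1}y).
$$
We denote by $\Theta(x)$ the usual $p$-dimensional density of $\|T\|$, computed with Riemannian balls. To measure the regularity of $\partial T$ we use
$$
K_T(t)=\inf\{\M(T-A)+t\,\M(\partial A):A\text{ is a normal current}\},
$$
and we consider the Dini condition
\begin{equation}\label{dini}
\int_0^1\frac{K_T(t)}{t^{1-1/\iota}}\,\frac{dt}{t}<\infty.
\end{equation}
Every normal current satisfies \eqref{dini}, since $K_T(t)\le t\,\M(\partial T)$. Fractal boundaries are also allowed. For $\iota\ge2$, mollification shows that \eqref{dini} holds for Lipschitz images of $\R^p$ carrying a compactly supported multiplicity of class $W^{1-1/\iota,1}$. Our main result is the following.

\begin{teo}\label{blowup}
Let $T$ be a $p$-current of finite mass and degree at most $d$ satisfying \eqref{dini}; for instance, any normal current of degree at most $d$. There is a Borel set $\Sigma^*\subset\{0<\Theta<\infty,\ \tau^d\ne0\}$, containing $\mu$-almost every point of $\{\Theta>0\}$, with the following properties.
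\begin{itemize}
\item[(a)] At every $x\in\Sigma^*$ the $p$-vector $\tau^d(x)$ is simple and $\Pi(x)$ is a homogeneous subgroup. Orienting $\Pi(x)$ by $\tau^d(x)$, we have, as $r\to0$,
\begin{gather*}
T_{x,r}\wto\Theta(x)\cur{\Pi(x)},\qquad \|T_{x,r}\|\wto\Theta(x)\vol\res\Pi(x),\\
\frac{\|T\|(B_{x,r})}{r^d}\to\Theta(x)\,\frac{\vol(\Pi(x)\cap B_1)}{|\tau^d(x)|}.
\end{gather*}
\item[(b)] At $\cS^d$-almost every $x\in\G\setminus\Sigma^*$ we have $\|T_{x,r}\|(B_R)\to0$ for all $R>0$.
\end{itemize}
\end{teo}

Here $\cS^d$ is the spherical measure of the homogeneous distance. Thus the blow-up exists and is unique at $\cS^d$-almost every point of the group. No rectifiability or integrality is assumed. With the spherical factor of \cite{Mag19},
$$
\beta(\Pi)=\sup_{z\in D_1}\vol(\Pi\cap D_{z,1}),
$$
we obtain an area formula.

\begin{teo}\label{area}
Under the hypotheses of Theorem~\ref{blowup}, $\mu\ll\cS^d$ and
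\begin{equation}\label{areaf}
\mu=\Theta\,\beta(\Pi)\,\cS^d\res\Sigma^*+\mu\res\{\Theta=0\}.
\end{equation}
The last term vanishes on every set of $\sigma$-finite $\cS^d$ measure. It is zero if $T$ is rectifiable, in particular if $T$ is an integral current.
\end{teo}

These statements are local, so by a cutoff they apply to locally normal currents. This covers Lipschitz submanifolds, that is, sets which are locally graphs of Euclidean Lipschitz maps.

\begin{teo}\label{lip}
Let $\Sigma$ be a $p$-dimensional Lipschitz submanifold whose tangent $p$-vector $\tau$ has degree at most $d$ almost everywhere.
\begin{itemize}
\item[(i)] At $\vol$-almost every point of degree $d$, $\Pi(x)$ is a subgroup and \eqref{dens} holds.
\item[(ii)] Suppose that $\Sigma$ is oriented and that $\langle\tau,\alpha\rangle\ge1$ almost everywhere, for some left invariant $p$-form $\alpha$ homogeneous of degree $d$. Then \eqref{haus} holds at $\cS^d$-almost every point of $\Sigma$, and
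$$
\int_E\beta(\Pi)\,d\cS^d=\int_E|\tau^d|\,d\!\vol\qquad\text{for every Borel set }E\subset\Sigma.
$$
\item[(iii)] If $\Sigma$ is of class $C^1$, then at every point of degree $d$ the set $\Pi(x)$ is a subgroup and \eqref{haus}, \eqref{dens} hold.
\end{itemize}
\end{teo}

Part (iii) contains the two theorems of \cite{MV} as a special case.

The proof in \cite{MV} parametrizes the surface by integral curves of Lipschitz vector fields, which are not available here. We work with measures instead. Where $\Theta>0$, the projections of the rescaled currents are close to $BV$ functions. The Sobolev inequality then gives a lower density bound, a growth estimate forces $\Pi(x)$ to be a subgroup, and $BV$ compactness shows that the limit has exactly one sheet. Where $\Theta=0$, we pass from Riemannian to homogeneous balls through a finite chain of boxes, shortening one side at a time.

Several ingredients have precedents. The lower density bound is modelled on the argument of White \cite{Wh}. The $BV$ estimate for projections is classical, see \cite{Fed,AK}. Invariance of tangent measures under a generated subalgebra is used in \cite{AKL}, and Stokes' theorem is used for the blow-up in the Engel group in \cite{CEM}. For horizontal currents, the subgroup property is a form of the Frobenius theorem for currents \cite{AM,AMS}. Fractional boundaries enter that theorem in \cite{AMM}, with the exponent $1/2$ that \eqref{dini} gives in step two.

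The last section is devoted to sharpness. In every group of step $\iota\ge2$, Theorem~\ref{blowup} fails for a rectifiable current with $K_T(t)=O(t^{1-1/\iota}/|\log t|)$, although any higher power of the logarithm implies \eqref{dini}. The blow-up may also fail on a set of positive measure of points of lower degree. For Lipschitz graphs, weak convergence cannot in general be upgraded to \eqref{haus}. We do not claim that $\cS^d(\Sigma\setminus\Sigma^*)=0$ for an arbitrary Lipschitz submanifold; this is false, see Remark~\ref{last}.

\section{Preliminaries}\label{prel}

\subsection{Graded coordinates}
We identify $\G$ with its Lie algebra $\cG=V_1\oplus\dots\oplus V_\iota$ by the exponential map, so that $0$ is the identity and $y^{-1}=-y$. The dilation $\delta_r$ acts on $V_k$ as multiplication by $r^k$. We fix a left invariant Riemannian metric for which the layers are orthogonal, and we write $\vol$ for its $p$-dimensional Hausdorff measure, $p\ge1$. We also fix a continuous left invariant distance $\rho$ with $\rho(\delta_rx,\delta_ry)=r\rho(x,y)$. Its open and closed balls are $B_{x,r}$ and $D_{x,r}$, and the centre is omitted when it is $0$. The measure $\cS^k$ is built from the sums $\sum r_i^k$ over coverings by closed balls of radii $r_i$.

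A \emph{graded basis} is an orthonormal basis $X_1,\dots,X_q$ of $\cG$ with $X_i\in V_{d_i}$. In the associated coordinates,
\begin{equation}\label{bch}
(yz)_i=y_i+z_i+Q_i(y,z),
\end{equation}
where each monomial of $Q_i$ has at least two factors, whose degrees add up to $d_i$. The balls $B_r$ are comparable with the boxes $\{|y_i|<r^{d_i}\ \forall i\}$. On a $p$-dimensional homogeneous subgroup, $\vol$ is the Lebesgue measure $\cL^p$, and it is invariant under left and right translations of the subgroup.

For $I\subset\{1,\dots,q\}$ we write $d(I)=\sum_{i\in I}d_i$. We denote by $X_I$, $X_I^*$ and $\dd y_I$ the corresponding wedge products of the $X_i$, of the dual left invariant forms, and of the $\dd y_i$. Tangent spaces are identified with $\cG$ by left translations. For $\xi=\sum\xi_IX_I$ we set $\xi^k=\sum_{d(I)=k}\xi_IX_I$. The \emph{degree} of $\xi$ is the largest $k$ with $\xi^k\ne0$.

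A form has \emph{weight at most $k$} if it only involves the $X_I^*$ with $d(I)\le k$. Since dilations are automorphisms, $\dd X_I^*$ is a combination of forms $X_L^*$ with $d(L)=d(I)$. Hence exterior differentiation raises the weight by at most $\iota$.

The next lemma is the pointwise part of \cite[Lemma 3.1]{MV}.

\begin{lem}\label{basis}
If $\xi$ is a simple $p$-vector of degree $d$, there are a graded basis and a set $J$ with $d(J)=d$ such that $\xi^d=|\xi^d|X_J$.
\end{lem}

\begin{proof}
Let $P$ be the plane of $\xi$, and let $\Pi_k$ be the projection on $V_k$ of $P\cap(V_1\oplus\dots\oplus V_k)$. Choose a graded basis such that $\{X_j\}_{j\in J}$ is a basis of $\bigoplus_k\Pi_k$. Then $P$ has a basis $\{X_j+Y_j\}_{j\in J}$, with $Y_j$ in the layers below $V_{d_j}$. The wedge product of these vectors is $X_J$ plus terms of lower degree. If necessary, we change the sign of one $X_j$.
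\end{proof}

\subsection{Currents}
A $p$-current $T$ of finite mass is a $\Lambda_p\cG$-valued measure, with components $T_I$ given by $T(fX_I^*)=\int f\,dT_I$. We write $\|T\|$ for its total variation with respect to the Hilbert norm, $\M(T)=\|T\|(\G)$, and $T=\tau\|T\|$. It is \emph{normal} if it has compact support and $\M(\partial T)<\infty$. Under rescaling,
\begin{equation}\label{scale}
(T_{x,r})_I=r^{-d(I)}(\eta_{x,r})_\#T_I.
\end{equation}
We shall use the following classical facts on flat chains of finite mass. They follow from \cite[2.10.19, 3.2.19, 3.3.13, 4.1.17, 4.1.31, 4.2.14]{Fed}.

\begin{pro}\label{classical}
Let $T$ have compact support and be a limit in mass of normal currents. Then $\Theta$ exists and is finite $\|T\|$-almost everywhere. The measure $\|T\|\res\{\Theta=0\}$ vanishes on sets of $\sigma$-finite $\vol$ measure. Moreover
$$
T\res\{\Theta>0\}=\Theta\,\tau\vol\res S,
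$$
where $S$ is countably $p$-rectifiable in the Euclidean sense, and $\tau$ orients its approximate tangent plane almost everywhere.
\end{pro}

\subsection{Differentiation of measures}
For a finite Borel measure $\nu$ we set $\overline D{}^k\nu(x)=\limsup_{r\to0}r^{-k}\nu(B_{x,r})$. By \cite[2.10.19]{Fed}, for Borel sets $E$ and $t>0$,
\begin{align}
\overline D{}^k\nu\le t\ \text{ on }E&\quad\Longrightarrow\quad\nu(E)\le C_k\,t\,\cS^k(E),\label{comp1}\\
\overline D{}^k\nu\ge t\ \text{ on }E&\quad\Longrightarrow\quad t\,\cS^k(E)\le C_k\,\nu(E).\label{comp2}
\end{align}
The Besicovitch covering theorem is not available, and our measures are not known to be doubling. We therefore use a maximal function with an enlarged denominator, as in \cite{NTV}.

\begin{lem}\label{diff}
Let $(U_r)_{r>0}$ be an increasing family of symmetric open neighbourhoods of $0$, shrinking to $0$. Assume that $U_{2r}U_{2r}\subset U_{\kappa r}$ for $r\le1$, where $\kappa\ge2$. For finite Borel measures $\sigma,\nu$ and $x\in\spt\sigma$, set
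$$
\mathcal N\nu(x)=\sup_{0<r\le1}\frac{\nu(xU_r)}{\sigma(xU_{\kappa r})}.
$$
Then the following statements hold for $\sigma$-almost every $x$.
\begin{itemize}
\item[(i)] $\mathcal N\nu(x)<\infty$.
\item[(ii)] If $V$ is a finite vector measure and $f$ is the density of its absolutely continuous part with respect to $\sigma$, then $\|V-f(x)\sigma\|(xU_r)=o(\sigma(xU_{\kappa r}))$ as $r\to0$.
\item[(iii)] If $\gamma_n$ are measures with $\sum_n\gamma_n(\G)<\infty$, then $\mathcal N\gamma_n(x)\to0$.
\end{itemize}
In particular, this applies to $U_r=B_r$ with $\kappa=4$.
\end{lem}

\begin{proof}
For each $x$ with $\mathcal N\nu(x)>t$, choose $r_x\le1$ with $\nu(xU_{r_x})>t\sigma(xU_{\kappa r_x})$. The Vitali selection gives a countable disjoint subfamily such that each $xU_{r_x}$ meets a selected $zU_{r_z}$ with $r_x\le2r_z$. Then $x\in zU_{\kappa r_z}$, and so
\begin{equation}\label{weak}
\sigma(\{\mathcal N\nu>t\})\le\nu(\G)/t.
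\end{equation}
This gives (i). Applied to the tails $\sum_{n\ge m}\gamma_n$, it gives (iii).

For (ii), let $V^s$ be the singular part of $V$. Choose a continuous $h$ with $\|f-h\|_{L^1(\sigma)}<\ep$, and a compact $\sigma$-null set $F$ with $\|V^s\|(\G\setminus F)<\ep$. For $x\notin F$, the upper limit of the ratio in (ii) is at most
$$
\mathcal N\big(|f-h|\sigma+\|V^s\|\res(\G\setminus F)\big)(x)+|f(x)-h(x)|.
$$
By \eqref{weak}, this exceeds $2t$ on a set of measure at most $3\ep/t$. Let $\ep\to0$.
\end{proof}

\section{Blow-up at points of maximum degree}

We begin with an elementary iteration.

\begin{lem}\label{iter}
Let $a:(0,r_0]\to(0,\infty)$ satisfy $\liminf_{r\to0}r^{-N}a(r)>0$ for some $N>0$, and set $\ep=8^{-N-1}/2$. If
$$
a(r/8)\le\big(Ca(r)^{1/p}+\ep\big)a(r)\qquad\text{for all }r\le r_0,
$$
then $a(r)>(\ep/C)^p$ for all $r\le r_0$.
\end{lem}

\begin{proof}
If $a(r)\le(\ep/C)^p$, induction gives $a(8^{-n}r)\le8^{-n(N+1)}a(r)$ for all $n$. This contradicts the first assumption.
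\end{proof}

The next proposition is the core of the paper. Notice that nothing is assumed on the degree of $M$ at points other than $x$.

\begin{pro}\label{point}
Let $T$ be a $p$-current of finite mass and degree at most $d$. Let $M$ be a $p$-dimensional $C^1$ submanifold, let $\sigma=\vol\res M$, and let $x\in M$ have a unit tangent $p$-vector $\xi$ of degree $d$. Given normal currents $A_n$, set
\begin{equation}\label{gamma}
\gamma_n=2^{n(\iota-1)}\|T-A_n\|+2^{-n}\|\partial A_n\|.
\end{equation}
Assume that, for some $r_0>0$ and some sequence $\ep_n\to0$,
\begin{align}
\|T-\xi\sigma\|(B_{x,r})&=o(\sigma(B_{x,4r}))&&\text{as }r\to0,\label{H1}\\
\gamma_n(B_{x,r})&\le\ep_n\,\sigma(B_{x,4r})&&\text{for all $n$ and all }r\le r_0.\label{H2}
\end{align}
Then the plane $\Pi$ of $\xi^d$ is a homogeneous subgroup. Moreover, the measures $\sigma_r=r^{-d}(\eta_{x,r})_\#\sigma$ satisfy, as $r\to0$,
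$$
\sigma_r\wto|\xi^d|^{-1}\vol\res\Pi,\qquad\|T_{x,r}-\xi^d\sigma_r\|(B_R)\to0\quad\text{for all }R>0.
$$
\end{pro}

\begin{proof}
We translate $x$ to $0$. By Lemma~\ref{basis} we may write $\xi^d=cX_J$ with $c>0$. We identify $\Pi$ with $\R^p$, with coordinates $(h_j)_{j\in J}$. Set
$$
a(r)=r^{-d}\sigma(B_r),\qquad\text{so that}\qquad\sigma_r(B_R)=R^da(Rr).
$$
For small $r$ the ball $B_r$ contains a Euclidean ball of radius comparable to $r^\iota$. Hence $\liminf_{r\to0}r^{-p\iota}a(r)>0$.

\smallskip
STEP 1. \emph{Projections.} Let $\pi:\G\to\Pi$ be any smooth map that commutes with dilations and whose differential at $0$ is the orthogonal projection. The orthogonal projection itself is one such map, and we shall use another in Step 5.

For $L\subset J$, the closed form $\vartheta_L=\pi^*\dd h_L$ satisfies $\delta_r^*\vartheta_L=r^{d(L)}\vartheta_L$. Its coefficient along $X_I^*$ is thus smooth and homogeneous of degree $d(L)-d(I)$. It vanishes if $d(I)>d(L)$, and it is constant if $d(I)=d(L)$. So $\vartheta_L$ has weight at most $d(L)$, and $\langle X_J,\vartheta_J\rangle\equiv1$.

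Since $\langle\xi,\vartheta_J(0)\rangle=c$, the map $\pi|_M$ has a local $C^1$ inverse $\Phi$ near $0$, whose Jacobian satisfies $\operatorname{Jac}\Phi(0)=1/c$. Set $\Phi_r=\delta_{1/r}\circ\Phi\circ\delta_r$. The determinant of $\delta_r$ on $\Pi$ is $r^d$. Therefore, for every bounded Borel function $\phi$ with bounded support and all small $r$,
\begin{equation}\label{graph}
\pi_\#(\phi\sigma_r)=(\phi\circ\Phi_r)\,(\operatorname{Jac}\Phi\circ\delta_r)\,\cL^p.
\end{equation}
The function $\phi\circ\Phi_r$, extended by zero, is supported in $\pi(\spt\phi)$. On this set $\operatorname{Jac}\Phi\circ\delta_r\to1/c$ uniformly. In particular, $a(r)$ is bounded as $r\to0$.

\smallskip
STEP 2. \emph{Approximation by $BV$ functions.} Fix $R>0$. By \eqref{scale} and the bound on the degree of $T$, for $r\le1$ we have
\begin{equation}\label{Tr}
\|T_{0,r}-cX_J\sigma_r\|(B_R)\le r^{-d}\|T-\xi\sigma\|(B_{Rr})+r^{1-d}\|T\|(B_{Rr})=o(a(4Rr)),
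\end{equation}
where the last step uses \eqref{H1}. This proves the last assertion of the proposition.

Choose $n$ with $2^{-n}\le r<2^{1-n}$, and let $S_r=(\delta_{1/r})_\#A_n$. In $B_R$, each component of $S_r-T_{0,r}$ of degree at most $d+\iota-1$ has mass at most
$$
r^{-d-\iota+1}\|T-A_n\|(B_{Rr})\le r^{-d}\gamma_n(B_{Rr}).
$$
Each component of $\partial S_r$ of degree at most $d-1$ has mass at most
$$
r^{1-d}\|\partial A_n\|(B_{Rr})\le2r^{-d}\gamma_n(B_{Rr}).
$$
By \eqref{H2}, both quantities are $o(a(4Rr))$. Together with \eqref{Tr}, this gives
\begin{equation}\label{Sr}
\begin{split}
\Big|S_r(\omega)-c\int\langle X_J,\omega\rangle\,d\sigma_r\Big|&\le o(a(4Rr))\sup|\omega|,\\
|\partial S_r(\omega')|&\le o(a(4Rr))\sup|\omega'|.
\end{split}
\end{equation}
These bounds are uniform over $p$-forms $\omega$ of weight at most $d+\iota-1$ and $(p-1)$-forms $\omega'$ of weight at most $d-1$, supported in $B_R$.

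Given $\phi\in C_c^\infty(B_R)$, define a measure $u_r$ on $\Pi$, supported in $\pi(\spt\phi)$, by
$$
u_r(b)=S_r\big((b\circ\pi)\,\phi\,\vartheta_J\big).
$$
For $j\in J$ and $L=J\setminus\{j\}$ we have
$$
\dd\big((b\circ\pi)\phi\,\vartheta_L\big)=\pm(\partial_jb\circ\pi)\,\phi\,\vartheta_J+(b\circ\pi)\,\dd\phi\wedge\vartheta_L.
$$
The form $\vartheta_L$ has weight at most $d-1$, and $\dd\phi\wedge\vartheta_L$ has weight at most $d+\iota-1$. So \eqref{Sr} gives $|u_r(\partial_jb)|\le Ca(4Rr)\sup|b|$, and $u_r$ is a $BV$ function. Using \eqref{Sr} once more, together with \eqref{graph}, we obtain
\begin{equation}\label{BV}
|Du_r|(\R^p)\le Ca(4Rr),\qquad\|u_r-\phi\circ\Phi_r\|_{L^1}=o(a(4Rr)).
\end{equation}

\smallskip
STEP 3. \emph{Lower density.} Take $R=1$ and $\phi=1$ on $B_{1/2}$, and let $E_r=\Phi_r^{-1}(B_{1/2})$. By \eqref{graph}, $\cL^p(E_r)=(c+o(1))2^{-d}a(r/2)$. We apply \eqref{BV} and the Sobolev inequality $\|u_r\|_{L^{p/(p-1)}}\le C|Du_r|(\R^p)$, with the $L^\infty$ norm if $p=1$. This gives
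$$
\cL^p(E_r)\le\int_{E_r}|u_r|+o(a(4r))\le\big(C\cL^p(E_r)^{1/p}+o(1)\big)a(4r).
$$
Since $a(r/2)\le8^da(4r)$, it follows that
$$
a(r/2)\le\big(Ca(4r)^{1/p}+o(1)\big)a(4r).
$$
By Lemma~\ref{iter}, $\liminf_{r\to0}a(r)>0$.

Every infinitesimal sequence of radii has a subsequence $r_m$ along which $\sigma_{r_m}$ converges weakly to a Radon measure $\nu$. The two bounds on $a$ give
\begin{equation}\label{growth}
0\in\spt\nu,\qquad\nu(B_R)\le CR^d\quad\text{for all }R>0.
\end{equation}
It remains to prove that $\Pi$ is a subgroup and that $\nu=c^{-1}\cL^p\res\Pi$.

\smallskip
STEP 4. \emph{$\Pi$ is a subgroup.} Let $j\in J$, $L=J\setminus\{j\}$ and $f\in C_c^\infty(\G)$. Since $d(L)<d$, we have $\langle X_J,\dd X_L^*\rangle=0$, and hence $\langle X_J,\dd(fX_L^*)\rangle=\pm X_jf$. Apply \eqref{Sr} to $\omega'=fX_L^*$ and $\omega=\dd\omega'$. In the limit we get
$$
\int X_jf\,d\nu=0\qquad\text{for all }f\in C_c^\infty(\G).
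$$
This identity passes to commutators. It therefore holds for all vector fields in the graded subalgebra $H$ generated by $\Pi$. Their flows are right translations, so $\nu$ is invariant under right translations by the subgroup $H$.

Let $k=\sum_ii\dim(H\cap V_i)$. Then $k\ge d$, with equality only if $H=\Pi$. Choose a maximal family $z_1,\dots,z_N\in H\cap B_R$ such that the sets $B_1z_i$ are disjoint. By maximality, the sets $(H\cap B_2)z_i$ cover $H\cap B_R$. Comparing Haar measures in $H$ gives $N\ge(R/2)^k$. As $B_1z_i\subset B_{R+1}$, we find
$$
(R/2)^k\,\nu(B_1)\le\nu(B_{R+1})\le C(R+1)^d.
$$
Since $\nu(B_1)>0$, letting $R\to\infty$ gives $k\le d$. Thus $H=\Pi$.

\smallskip
STEP 5. \emph{The limit has one sheet.} Let $W=\Pi^\perp$. The map $(w,h)\mapsto wh$ from $W\times\Pi$ to $\G$ commutes with dilations and is a local diffeomorphism at the origin. Hence it is a global diffeomorphism. We now use Steps 1 and 2 with $\pi(wh)=h$, and we write $\Phi_r(h)=\varphi_r(h)h$ with $\varphi_r(h)\in W$.

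By right invariance and uniqueness of Haar measure, in the coordinates $(w,h)$ we have $\nu=\lambda\otimes\cL^p$ for a Radon measure $\lambda$ on $W$. Take $\phi(wh)=f(w)b(h)$, with $f\in C_c^\infty(W)$ and $b\in C_c^\infty(\Pi)$. By \eqref{graph}, the functions $\phi\circ\Phi_{r_m}=(f\circ\varphi_{r_m})\,b$ converge weakly to $\big(c\int f\,d\lambda\big)b$. By \eqref{BV} and the compactness theorem for $BV$ functions, they converge in $L^1$. Consequently
$$
f\circ\varphi_{r_m}\to c\int f\,d\lambda\qquad\text{in }L^1_{\rm loc}(\Pi).
$$
Applying this to $f_1$, $f_2$ and $f_1f_2$, we get
$$
c\int f_1f_2\,d\lambda=\Big(c\int f_1\,d\lambda\Big)\Big(c\int f_2\,d\lambda\Big).
$$
Functions with disjoint supports show that $\spt\lambda$ has at most one point, which is $0$ by \eqref{growth}. The same identity then shows that $c\lambda$ has mass one. So $\nu=c^{-1}\cL^p\res\Pi$, independently of the subsequence.
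\end{proof}

We turn to the points where the Euclidean density vanishes. No bound on the degree is needed in the next two statements.

\begin{lem}\label{boxes}
Let $T$ be a normal $p$-current and let $J$ have $p$ elements. At $\|T\|$-almost every $x$ with $\tau_J(x)\ne0$ we have $\overline D{}^{d(J)}\|T\|(x)<\infty$, and this density is zero if $\Theta(x)=0$.
\end{lem}

\begin{proof}
STEP 1. \emph{A chain of boxes.} We join the exponents $(1,\dots,1)$ to $(d_1,\dots,d_q)$ by a finite chain of vectors $w=(w_1,\dots,w_q)$. For $k=1,\dots,\iota-1$, we pass from $\min(d_i,k)$ to $\min(d_i,k+1)$ by raising one exponent at a time, \emph{first those with index in $J$}. Every $w$ in the chain satisfies
$$
\min(d_i,k)\le w_i\le\min(d_i,k+1)\qquad\text{for some $k\ge1$ and all }i.
$$
Set $U^w_r=\{y:|y_i|<r^{w_i}\ \forall i\}$.

Consider a monomial of $Q_i$ in \eqref{bch}. If all its factors have degree at most $k$, their $w$-exponents add up to $d_i$. Otherwise one factor has exponent at least $k$ and another has exponent at least $1$. In both cases the sum is at least $w_i$. Hence all the families $(U^w_r)$ satisfy the hypotheses of Lemma~\ref{diff}, with a common $\kappa$.

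We apply that lemma to each family, with $\sigma=\|T\|$, $\nu=\|\partial T\|$ and $V=T$. Fix a point where conclusions (i) and (ii) hold for all of them, where $\Theta$ is finite and where $\tau_J\neq0$. Translate it to $0$, and put
$$
m_w(r)=\|T\|(U^w_r),\qquad F_w(r)=r^{-w(J)}m_w(r),\qquad w(J)=\sum_{j\in J}w_j.
$$
For the first vector of the chain, $F_w$ is bounded near $0$, and it is infinitesimal if $\Theta(0)=0$. It suffices to show that these two properties pass from $w$ to its successor $w'$. This is obvious if the index that is raised is not in $J$.

\smallskip
STEP 2. \emph{Shortening a side.} Suppose that $w_j=k$ and $w'_j=k+1$, with $j\in J$. By our choice of order, $w_l\le k$ for all $l\notin J$. Fix $\zeta\in C_c^\infty(-1,1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-\frac12,\frac12]$. For small $r$, define
$$
\psi(y)=\prod_{i\ne j}\zeta(y_i/r^{w_i}),\qquad f(s)=\int_{-\infty}^s\big(\zeta(t/r^{k+1})-r\zeta(t/r^k)\big)\,dt.
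$$
Then $f$ is supported in $(-r^k,r^k)$ and $|f|\le2r^{k+1}$. The form $\omega=\psi f(y_j)\,\dd y_{J\setminus\{j\}}$ is supported in $U^w_r$, and
$$
\dd\omega=\pm\psi f'(y_j)\,\dd y_J+f(y_j)\sum_{l\notin J}\partial_l\psi\;\dd y_l\wedge\dd y_{J\setminus\{j\}}.
$$
For $l\notin J$ we have $|f\,\partial_l\psi|\le Cr$. Set $\phi=\psi\,\zeta(y_j/r^{k+1})$. The identity $T(\dd\omega)=\partial T(\omega)$ and Lemma~\ref{diff}(i) give
$$
|T(\phi\,\dd y_J)|\le Cr\,(\|T\|+\|\partial T\|)(U^w_r)\le Cr\,m_w(\kappa r).
$$
On the other hand, $\phi$ is nonnegative, is supported in $U^{w'}_r$ and equals $1$ on $U^{w'}_{r/2}$. Also $\dd y_J=X_J^*$ at the origin. By Lemma~\ref{diff}(ii),
$$
|T(\phi\,\dd y_J)|\ge\tfrac12|\tau_J(0)|\,m_{w'}(r/2)-o(m_{w'}(\kappa r)).
$$
Since $w'(J)=w(J)+1$, the two estimates yield
$$
F_{w'}(r/2)\le CF_w(\kappa r)+o(1)\,F_{w'}(\kappa r).
$$
For small $r$ the last coefficient is at most $1/2$, so iteration shows that $F_{w'}$ is bounded near $0$. The same inequality then gives $\limsup F_{w'}\le C\limsup F_w$ as $r\to0$.
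\end{proof}

\begin{cor}\label{diffuse}
Let $T$ be as in Proposition~\ref{classical}, and let $E\subset\{\tau^k\ne0\}$ be a Borel set. If $\cS^k(E)=0$, then $\|T\|(E)=0$. If $E$ has $\sigma$-finite $\cS^k$ measure, then $\Theta>0$ at $\|T\|$-almost every point of $E$.
\end{cor}

\begin{proof}
Let $d(J)=k$ and let $A$ be any normal $p$-current. We apply Lemma~\ref{boxes} and \eqref{comp1} to $A$. In the first case, $|A_J|(E)=0$. In the second case, $|A_J|\res E$ is concentrated on the set where the Euclidean density of $A$ is positive, which has $\sigma$-finite $\vol$ measure. Being zero, and being concentrated on a set of $\sigma$-finite $\vol$ measure, are both preserved by convergence in mass. So $|T_J|\res E$ has the corresponding property. Since $\|T\|\res E\ll\sum_{d(J)=k}|T_J|$, we conclude by Proposition~\ref{classical}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{blowup}]
Choose normal currents $A_n$ with
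$$
\M(T-A_n)+2^{-n\iota}\M(\partial A_n)\le K_T(2^{-n\iota})+2^{-n\iota}.
$$
The measures \eqref{gamma} satisfy $\gamma_n(\G)\le2^{n(\iota-1)}K_T(2^{-n\iota})+2^{-n}$. As $K_T$ is nondecreasing, \eqref{dini} gives $\sum_n\gamma_n(\G)<\infty$. In particular $A_n\to T$ in mass, so Proposition~\ref{classical} applies.

Up to a $\vol$-null set, the set $S$ of that proposition is covered by countably many $C^1$ submanifolds $M$ of finite volume. Fix one of them and let $\sigma=\vol\res M$. At $\sigma$-almost every $x\in M\cap S$, the density of $T$ with respect to $\sigma$ is $\Theta(x)\tau(x)$, and $\tau(x)$ is tangent to $M$. By Lemma~\ref{diff}(ii) and (iii), at almost every such point with $\tau^d(x)\neq0$ and $\Theta(x)>0$ the hypotheses of Proposition~\ref{point} hold for $T/\Theta(x)$, $A_n/\Theta(x)$ and $\xi=\tau(x)$. Let $\Sigma^*$ be a Borel set of points of this kind, for the various $M$, having full $\mu$ measure in $\{\Theta>0\}$.

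Let $x\in\Sigma^*$. Proposition~\ref{point} shows that $\Pi(x)$ is a subgroup and gives the two weak limits in (a). The total variation of the part of degree $d$ of $T_{x,r}$ is $r^{-d}(\eta_{x,r})_\#\mu$, so it also gives
\begin{equation}\label{mulim}
r^{-d}(\eta_{x,r})_\#\mu\wto\Theta(x)\vol\res\Pi(x).
\end{equation}
By \eqref{H1}, $r^{-d}\|T\|(B_{x,r})=\Theta(x)\sigma_r(B_1)+o(1)$. By homogeneity, spheres centred at $0$ are negligible for $\vol\res\Pi(x)$. The density formula in (a) follows.

To prove (b), let $Z=\{\overline D{}^d\mu>0\}$. By \eqref{comp2}, $Z$ has $\sigma$-finite $\cS^d$ measure. By Corollary~\ref{diffuse}, $\mu(Z\setminus\Sigma^*)=0$. Using \eqref{comp2} again, we get
\begin{equation}\label{Z}
\cS^d(Z\setminus\Sigma^*)=0.
\end{equation}
Moreover, \eqref{comp2} shows that $\overline D{}^d\|T\|<\infty$ at $\cS^d$-almost every point. Thus, at $\cS^d$-almost every $x\notin\Sigma^*$,
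$$
\|T_{x,r}\|(B_R)\le r^{-d}\mu(B_{x,Rr})+r^{1-d}\|T\|(B_{x,Rr})\to0.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{area}]
Corollary~\ref{diffuse} shows that $\mu\ll\cS^d$ and that $\mu\res\{\Theta=0\}$ vanishes on sets of $\sigma$-finite $\cS^d$ measure. If $T$ is rectifiable, then $\Theta>0$ at $\|T\|$-almost every point.

It remains to compute $\mu\res\Sigma^*$. We use Magnani's measure-theoretic area formula \cite[Theorem 11]{Mag15}, in the form of \cite[Theorem 5.7]{LM}. It states that, if $\mu\ll\cS^d$ and the Federer density
$$
\mathfrak s(x)=\limsup_{r\to0}\ \sup_{y\in D_{x,r}}r^{-d}\mu(D_{y,r})
$$
is positive on a Borel set $A$, then $\mathfrak s$ is Borel on $A$ and $\mu\res A=\mathfrak s\,\cS^d\res A$.

Let $x\in\Sigma^*$. The rescaled balls $\eta_{x,r}(D_{y,r})$ in this definition are the balls $D_{z,1}$ with $z\in D_1$. By \eqref{mulim} and the compactness of $D_1$, we have $\mathfrak s(x)\le\Theta(x)\beta(\Pi(x))$. Conversely, for $z\in D_1$ and $\ep>0$, the ball $D_{x\delta_rz,(1+\ep)r}$ contains $x$. So \eqref{mulim} gives
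$$
\mathfrak s(x)\ge(1+\ep)^{-d}\,\Theta(x)\vol(\Pi(x)\cap D_{z,1}).
$$
Hence $\mathfrak s=\Theta\beta(\Pi)>0$ on $\Sigma^*$, and \eqref{areaf} follows.
\end{proof}

\section{Some applications to Lipschitz submanifolds}

\begin{proof}[Proof of Theorem~\ref{lip}]
The statement is local. Near $x\in\Sigma$, orient $\Sigma$ and let $T=\chi\cur\Sigma$, where the smooth cutoff $\chi$ equals $1$ on $B_{x,2r_0}$ and $r_0\le1$ is small. This is a normal current of degree at most $d$. In $B_{x,2r_0}$ it has no boundary, and $\Theta=1$ almost everywhere on $\Sigma$. Part (i) follows from Theorem~\ref{blowup}.

For (ii), write $\alpha=\sum_{d(I)=d}\alpha_IX_I^*$. We claim that, after reducing $r_0$, there is $c_0>0$ such that
\begin{equation}\label{lower}
\mu(B_{y,r})\ge c_0r^d\qquad\text{for all }y\in\Sigma\cap B_{x,r_0}\text{ and }r\le r_0.
\end{equation}
Set $a(r)=r^{-d}\vol(\Sigma\cap B_{y,r})$. Fix $\phi\in C_c^\infty(B_1)$, nonnegative and equal to $1$ on $B_{1/2}$. For $d(I)=d$, let $\pi_I(z)=(z_i)_{i\in I}$ and define
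$$
u_I(b)=T_{y,r}\big((b\circ\pi_I)\,\phi\,\dd z_I\big).
$$
In $B_1$, the current $T_{y,r}$ has no boundary and has mass at most $a(r)$. As in Step 2 of Proposition~\ref{point}, $u_I$ is a compactly supported $BV$ function with $|Du_I|(\R^p)\le Ca(r)$. It vanishes almost everywhere outside $\pi_I(B_1\cap\eta_{y,r}\Sigma)$, a set of measure
$$
r^{-d}\cL^p\big(\pi_I(B_r\cap y^{-1}\Sigma)\big)\le Ca(r).
$$
The Sobolev inequality gives $|\int u_I|\le Ca(r)^{1+1/p}$.

On the other hand, $\dd z_I-X_I^*$ has weight at most $d-1$. By \eqref{scale} and the assumption on $\alpha$, if $r_0$ is small then
$$
\sum_I\alpha_I\int u_I\ge(1-Cr)\,r^{-d}\int_\Sigma\phi\circ\eta_{y,r}\,d\!\vol\ \ge2^{-d-1}a(r/2).
$$
Therefore $a(r/8)\le4^da(r/2)\le Ca(r)^{1+1/p}$, with $C$ independent of $y$. As $\Sigma$ is a Lipschitz graph, $\liminf_{r\to0}r^{-p\iota}a(r)>0$. Lemma~\ref{iter} now bounds $a$ from below, uniformly in $y$. Since $|\tau^d|\ge1/|\alpha|$, this proves \eqref{lower}.

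By \eqref{lower} and \eqref{Z}, $\cS^d$-almost every point of $\Sigma$ lies in $\Sigma^*$. So Theorem~\ref{area} gives the integral formula.

Next, let $x$ be a point where \eqref{mulim} holds. Suppose that $r_m\to0$ and that points $z_m\in\eta_{x,r_m}\Sigma$ converge to $z$. By \eqref{lower}, $z$ lies in the support of the limit measure, which is $\Pi(x)$. Conversely, by \eqref{mulim}, every point of $\Pi(x)\cap B_R$ is a limit of points of $\eta_{x,r}\Sigma\cap B_R$ as $r\to0$. By homogeneity, $\Pi(x)\cap B_R$ is dense in $\Pi(x)\cap D_R$. These facts and the compactness of $D_R$ give \eqref{haus}.

For (iii), let $x$ have degree $d$, and apply Proposition~\ref{point} with $M=\Sigma$ and $A_n=T$. Condition \eqref{H1} holds because $\tau$ is continuous, and \eqref{H2} holds because $\partial T=0$ near $x$. We obtain the subgroup property, \eqref{dens} and \eqref{mulim}. By continuity, the hypothesis of (ii) holds near $x$, with $\alpha$ a multiple of the covector dual to $\tau^d(x)$. Hence \eqref{haus} holds at $x$.
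\end{proof}

\section{Sharpness of the hypotheses}

In this section we test the hypotheses one at a time, beginning with the Dini condition.

\begin{ex}\label{exdini}
Let $\G$ be any stratified group of step $\iota\ge2$, and choose unit vectors $X\in V_1$ and $Z\in V_\iota$. They span an abelian subgroup, on which $\rho(0,uX+vZ)$ is comparable to $|u|+|v|^{1/\iota}$.

Construct a Cantor set $\cC\subset[0,1]$ by removing, at stage $n\ge1$, an open interval of length $\ell_n=(2^{-n}/n)^\iota$ from the middle of each of the $2^{n-1}$ remaining intervals. Then $\cL^1(\cC)\ge1/2$. Define
$$
\Gamma(u)=uX+\cL^1([0,u]\setminus\cC)\,Z,\qquad T=\Gamma_\#\cur\cC.
$$
Since $\Gamma'=X$ almost everywhere on $\cC$, the current $T$ is rectifiable, with multiplicity one and degree one, and $\Pi=\R X$.

Let $A$ be the image under $\Gamma$ of the $2^N$ intervals left after stage $N$. Then $\M(\partial A)=2^{N+1}$ and $\M(T-A)\le C2^N\ell_{N+1}$. For small $t$, choose $N$ with $\ell_{N+1}\le t<\ell_N$. We obtain
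$$
K_T(t)\le C2^Nt\le C\,\frac{t^{1-1/\iota}}{|\log t|}.
$$

We show that the blow-up fails at almost every point. For $u\in\cC$, let $e_n(u)$ be $0$ or $1$ according as $u$ is to the left or to the right of the gap opened in its interval at stage $n$. For the normalized Lebesgue measure on $\cC$, these are independent fair bits. For $n\ge3$, let $k_n=\lceil\log_2(n\log n)\rceil$ and
$$
F_n=\{e_n=0,\ e_{n+1}=\dots=e_{n+k_n}=1\}.
$$
The probability of $F_n$ is at least $1/(4n\log n)$, so the sum of these probabilities diverges. Any two of the events are either disjoint or independent. Hence the variance of $\sum_{n\le N}\mathbf 1_{F_n}$ is at most its mean. By Chebyshev's inequality, almost every $u$ belongs to infinitely many $F_n$.

If $u\in F_n$, a gap of length $\ell_n$ begins to the right of $u$, at distance at most $2^{-n}/(n\log n)$. Put $r_n=2^{-n}/(n\sqrt{\log n})$. This distance and $\ell_n$ are both $o(r_n)$, whereas $\ell_n/r_n^\iota\to\infty$. Across the gap, the $Z$-coordinate of $\Gamma$ increases by $\ell_n$. So the part of the curve beyond the gap misses $B_{\Gamma(u),Rr_n}$, for every fixed $R$ and large $n$. Along these radii, any limit of the rescaled currents is supported where the $X$-coordinate is nonpositive. In particular, $T_{\Gamma(u),r}$ does not converge to $\cur{\R X}$.

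The same argument applies to the whole curve $\Gamma_\#\cur{[0,1]}$, which is an integral current of degree $\iota$. Thus the blow-up theorem does not extend to almost every point of lower degree.
\end{ex}

The next example shows that \eqref{haus} may fail for a Lipschitz graph, on a set of positive measure of points of maximum degree.

\begin{ex}\label{exlip}
The product $\mathbb H^1\times\mathbb H^1$ of two Heisenberg groups contains an abelian subgroup spanned by vectors $X,X',Z,Z'$ of degrees $1,1,2,2$. Let $(u,v,s,t)$ be its coordinates. Let $\cC$ be constructed as above, now with $\ell_n=4^{-n}$.

For each gap of stage $n$, with centre $v_*$, set $\ep=4^{-n-1}$. Consider the discs of radius $2\ep$ centred at $z_m=(4m\ep,v_*)$, $m\in\mathbb Z$. All these open discs are disjoint. On each of them we define, for $z=(u,v)$,
$$
f_1(z)=4m\ep+(u-4m\ep)\Big(\frac{|z-z_m|}{\ep}-1\Big)_+,\qquad f_2(z)=(\ep-|z-z_m|)_+.
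$$
Outside the discs we set $(f_1,f_2)=(u,0)$. This map is Lipschitz, and at almost every point one of $\nabla f_1$, $\nabla f_2$ vanishes. So its graph $\Sigma$ has degree at most $3$. Over almost every point of $\R\times\cC$ the degree is $3$ and $\Pi=\operatorname{span}\{X',Z\}$.

Let $x\in\Sigma$ lie over $(u_0,v_0)\in\R\times\cC$, and let $r=2^{-n}$. There are a gap of stage $n$ with $|v_*-v_0|\le r$ and an integer $m$ with $|4m\ep-u_0|\le r^2/2$. The map $\eta_{x,r}$ sends the point of $\Sigma$ over $z_m$ to a point of a fixed bounded set, with $t=1/4$. Hence \eqref{haus} fails at $x$ for large $R$.
\end{ex}

\begin{rem}\label{last}
We close with three further limitations.

First, the condition $\Theta>0$ is needed for the subgroup property. In $\mathbb H^1$, with $[X_1,X_2]=X_3$, the current $\chi\,X_1\wedge X_2\,\cL^3$ is normal and has degree two for every test function $\chi$. Its plane is not a subgroup.

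Second, it is not enough that the part of top degree be a measure, even for cycles. For any compactly supported finite measure $\nu$ on $\mathbb H^1$, the cycle $T=-\partial(X_1\wedge X_2\,\nu)$ satisfies $T(fX_3^*)=\int f\,d\nu$, because $\dd X_3^*=-X_1^*\wedge X_2^*$. Its part of degree two is therefore arbitrary.

Third, $\Sigma^*$ cannot in general be replaced by the whole submanifold in \eqref{areaf}. Kaufman \cite{Kau} constructed a $C^1$ map of a cube onto a square with rank at most one everywhere. Place its graph in an abelian subgroup with degrees $1,1,1,3,3$, for instance in a product of three Engel groups. The graph has degree at most $5$, while its projection on the last two coordinates shows that its Hausdorff dimension is at least $6$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AM} G. Alberti, A. Massaccesi, \emph{On some geometric properties of currents and Frobenius theorem}, arXiv:1705.09938.

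\bibitem{AMM} G. Alberti, A. Massaccesi, A. Merlo, \emph{Frobenius theorem and fine structure of tangency sets to non-involutive distributions}, arXiv:2506.03715.

\bibitem{AMS} G. Alberti, A. Massaccesi, E. Stepanov, \emph{On the geometric structure of currents tangent to smooth distributions}, arXiv:1907.07456.

\bibitem{AK} L. Ambrosio, B. Kirchheim, \emph{Currents in metric spaces}, Acta Math. 185 (2000), 1--80.

\bibitem{AKL} L. Ambrosio, B. Kleiner, E. Le Donne, \emph{Rectifiability of sets of finite perimeter in Carnot groups: existence of a tangent hyperplane}, J. Geom. Anal. 19 (2009), 509--540.

\bibitem{CEM} F. Corni, F. Essebei, V. Magnani, \emph{A minimal regularity for the area formula in the Engel group}, arXiv:2602.00346.

\bibitem{Fed} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{Gr} M. Gromov, \emph{Carnot-Carath\'eodory spaces seen from within}, in: Sub-Riemannian Geometry, Progr. Math. 144, Birkh\"auser, 1996, 79--323.

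\bibitem{Kau} R. Kaufman, \emph{A singular map of a cube onto a square}, J. Differential Geom. 14 (1979), 593--594.

\bibitem{KM} R. Korte, V. Magnani, \emph{Measure of curves in graded groups}, Illinois J. Math. 56 (2012), 353--366.

\bibitem{LM} G. M. Leccese, V. Magnani, \emph{A study of measure-theoretic area formulas}, Ann. Mat. Pura Appl. 201 (2022), 1505--1524.

\bibitem{LDM} E. Le Donne, V. Magnani, \emph{Measure of submanifolds in the Engel group}, Rev. Mat. Iberoam. 26 (2010), 333--346.

\bibitem{Mag10} V. Magnani, \emph{Blow-up estimates at horizontal points and applications}, J. Geom. Anal. 20 (2010), 705--722.

\bibitem{Mag15} V. Magnani, \emph{On a measure-theoretic area formula}, Proc. Roy. Soc. Edinburgh Sect. A 145 (2015), 885--891.

\bibitem{Mag19} V. Magnani, \emph{Towards a theory of area in homogeneous groups}, Calc. Var. Partial Differential Equations 58 (2019), Paper No. 91.

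\bibitem{MTV} V. Magnani, J. T. Tyson, D. Vittone, \emph{On transversal submanifolds and their measure}, J. Anal. Math. 125 (2015), 319--351.

\bibitem{MV} V. Magnani, D. Vittone, \emph{An intrinsic measure for submanifolds in stratified groups}, J. Reine Angew. Math. 619 (2008), 203--232.

\bibitem{NTV} F. Nazarov, S. Treil, A. Volberg, \emph{Weak type estimates and Cotlar inequalities for Calder\'on-Zygmund operators on nonhomogeneous spaces}, Internat. Math. Res. Notices 1998, no. 9, 463--487.

\bibitem{Wh} B. White, \emph{A new proof of the compactness theorem for integral currents}, Comment. Math. Helv. 64 (1989), 207--220.

\end{thebibliography}

\end{document}
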